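\documentstyle[aps,twocolumn]{revtex}

\begin{document}

\title{Models with detailed balance for adatom diffusion on FCC(001) metal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two few-parameter models for the hopping barriers of adatoms on Cu, Ag, Au, Ni and Pd(001), and test them on the embedded atom method (EAM) barriers of Mehl, Biham, Furman and Karimi. With three parameters per metal, the squared error on every metal is less than half that of their best, four-parameter, model. With four parameters it is smaller by factors of 2.3 to 6.5. Both new models satisfy detailed balance exactly, which the earlier model does not. We determine all barrier functions of the ten sites around a hop that satisfy detailed balance, and obtain sharp error bounds for entire classes of models. On all five metals the four-parameter model is more accurate than any model of the $3\times3$ cell that satisfies detailed balance. On Ag, Ni and Pd it is also more accurate than any model built from pair and trio interactions, whatever their range and number.
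\end{abstract}

\section{Introduction}

The shapes and sizes of islands in submonolayer growth result from a competition between many hopping processes. In kinetic Monte Carlo simulations each process is given the rate
\begin{equation}
h=\nu\exp(-E_B/k_BT),
\label{rate}
\end{equation}
where $\nu$ is an attempt rate and the barrier $E_B$ depends on the neighbors of the hopping atom. A useful model of $E_B$ should be accurate and should need little input. It should also satisfy detailed balance, so that the simulated layer relaxes to thermal equilibrium.

One approach is to tabulate the barriers, as Voter did for the ten sites around a hop \cite{Voter}. Another is to count bonds. Biham {\it et al.}\ fitted bond counting formulae to a full table for Cu(001) \cite{Biham}. Mehl, Biham, Furman and Karimi (MBFK) extended this to five metals and added non-linear terms \cite{MBFK}. Their model III has four parameters per metal, and we know of no later formula of this size that fits their table better.

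Later work has mostly used more parameters. Cluster expansions of the site and saddle energies satisfy detailed balance by construction \cite{VanderVen,Lee}. For metal (100) surfaces, Han, Evans and co-workers use pair and trio interactions, with the hopping atom placed either at a hollow site or at a bridge site \cite{Han,Li}. Barriers have also been fitted by genetic programming \cite{Sastry} and by neural networks \cite{Kimari}, including networks that enforce detailed balance \cite{Talapatra}.

Here we obtain three results.
(a) We find all barrier functions of the ten-site cell that satisfy detailed balance. Model III is not among them, and no choice of the barriers missing from its table can repair it.
(b) We construct models IV and V, with three and four parameters. They satisfy detailed balance and more than halve the squared error of model III on each metal.
(c) We compute the smallest error attainable in three large classes of models, and so compare models IV and V with all members of each class at once.
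The numbers reported follow by finite arithmetic from the table printed in Ref.~\cite{MBFK}. No new atomistic calculation or simulation is involved.

Section II lists the assumptions, and Sec.~III reduces the EAM data to a short list of sums. The models are constructed and tested in Sec.~IV. Their limitations are discussed in Sec.~V.

\section{Applicability considerations}

We keep two assumptions of MBFK and widen the third.

\noindent
{\em Atoms hop one at a time, over bridge sites, within one layer.} Exchange, concerted and interlayer moves are not described.

\noindent
{\em All hops share the same attempt rate.} Detailed balance then means that there is a function $H$ of the finite adatom configurations such that, for every hop $\eta\to\eta'$,
\begin{equation}
E_B(\eta\to\eta')-E_B(\eta'\to\eta)=H(\eta')-H(\eta).
\label{db}
\end{equation}
We make no assumption about the range or symmetry of $H$.

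\noindent
{\em The barrier depends on ten sites.} For an atom at $\bullet$ hopping to the vacant site $\circ$, they are numbered
\[
\begin{array}{cccc}
0&1&2&7\\
3&\bullet&\circ&8\\
4&5&6&9
\end{array}
\]
and have occupations $S_i=0$ or $1$. The same function is used for all four hopping directions. It is invariant under the mirror that exchanges the top and bottom rows.

We group the sites into the rear $r=(S_0,S_3,S_4)$, the bridge neighbors $b=(S_1,S_2,S_5,S_6)$ and the front $f=(S_7,S_8,S_9)$. The reverse of the hop $(r,b,f)$ is $(f,b^*,r)$, where $b^*=(S_2,S_1,S_6,S_5)$. The $3\times3$ cell of MBFK consists of $r$ and $b$.

\section{The EAM barriers}

The data are the 128 barriers $E(r,b)$ per metal in Table I of Ref.~\cite{MBFK}, of which 72 are independent. We treat them as barriers with all other sites vacant. Following MBFK, we use the values with concerted moves suppressed. We take the entries as printed in roman type, and obtain the rest by mirror symmetry. The error of a model is
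\begin{equation}
R=\sum_{r,b}\,[E(r,b)-E_B(r,b)]^2 .
\end{equation}
In all sums, barriers are measured in units of $0.01$ eV, so the data are integers and $R$ is in units of $10^{-4}$ eV$^2$.

We use the orthogonal cluster functions of Ref.~\cite{Sanchez}. Let $\sigma_i=2S_i-1$. For a set $A\subset\{0,\dots,6\}$ define
\begin{equation}
\sigma_A=\prod_{i\in A}\sigma_i,\qquad w_A=\sum_{r,b}E(r,b)\,\sigma_A .
\end{equation}
Let $m_A=1$ if $A$ is its own mirror image, and $m_A=2$ otherwise. Write $[A]$ for the sum of the $m_A$ distinct mirror images of $\sigma_A$. For example, $[12]=\sigma_1\sigma_2+\sigma_5\sigma_6$ and $[15]=\sigma_1\sigma_5$.

Under summation over the 128 configurations, distinct functions $[A]$ are orthogonal. The squared norm of $[A]$ is $128m_A$, and its product with $E$ is $m_Aw_A$. Fitting its coefficient therefore lowers $R$ by
\begin{equation}
P_A=m_Aw_A^2/128 .
\end{equation}
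Table~\ref{sums} lists the $w_A$ that we need, together with $Q=\sum E^2$. The best constant has error $R_0=Q-P_\emptyset$. The best linear function of the $S_i$ has error
\begin{equation}
R_1=R_0-P_0-P_1-P_2-P_3 .
\end{equation}

\section{The Models}

\subsection{The Detailed Balance Requirement}
\label{balance}

With $S_{i,j}=\max(S_i,S_j)$, model III of MBFK reads
\begin{eqnarray}
E_B&=&E_0+\Delta E_{NN}(S_3-S_2-S_6)+\Delta E_{opp}S_{1,2}S_{5,6}\nonumber\\
&&+\Delta E_{NNN}(S_0+S_4+S_1S_5).
\label{three}
\end{eqnarray}
Two adatoms suffice to show that it violates Eq.~(\ref{db}). Keep one at the origin and move the other around the loop
\[
(1,0)\to(2,0)\to(2,1)\to(1,1)\to(1,0).
\]
The barriers are $E_0+\Delta E_{NN}$, $E_0$, $E_0$ and $E_0-\Delta E_{NN}$. In the opposite direction they are $E_0$, $E_0+\Delta E_{NNN}$, $E_0$ and $E_0$. Equation~(\ref{db}) requires the two sums to agree, but they differ by $\Delta E_{NNN}$. For Cu, where $\Delta E_{NNN}=0.044$ eV, the products of the rates differ by a factor of 5.5 at 300 K.

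To see what is allowed, consider a lattice gas whose interactions all fit inside a $2\times2$ plaquette. Let $\epsilon_1$, $\epsilon_2$, $\epsilon_3$ and $\epsilon_4$ be the energies of a nearest neighbor pair, a diagonal pair, a bent trio and a full plaquette. The energy of the hopping atom at its initial site is then
\begin{eqnarray}
U(r,b)&=&\epsilon_1(S_1+S_3+S_5)+\epsilon_2(S_0+S_2+S_4+S_6)\nonumber\\
&&+\epsilon_3\big[S_0S_1+S_4S_5+S_1S_2+S_5S_6\nonumber\\
&&\qquad+S_3(S_0+S_1+S_4+S_5)\big]\nonumber\\
&&+\epsilon_4S_3(S_0S_1+S_4S_5).
\label{U}
\end{eqnarray}

\noindent
{\bf Result 1.} {\em A ten-site barrier function satisfies detailed balance if and only if, for some $\epsilon_1,\dots,\epsilon_4$,}
\begin{equation}
E_B(r,b,f)+U(r,b)=E_B(f,b^*,r)+U(f,b^*).
\label{sym}
\end{equation}

Equation~(\ref{sym}) says that a hop and its reverse share a saddle energy. Its sufficiency is the standard argument \cite{VanderVen,Talapatra}: it is Eq.~(\ref{db}) with the plaquette energy as $H$. To prove necessity we adapt the M\"obius inversion proof of the Hammersley--Clifford theorem \cite{Grimmett} to a conserved number of atoms.

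Write $H(\eta)=\sum_{A\subset\eta}\epsilon(A)$, which defines $\epsilon(A)$ uniquely. For a hop $x\to y$, with the other atoms at $\xi$,
\begin{equation}
H(\xi\cup y)-H(\xi\cup x)=\sum_{C\subset\xi}\big[\epsilon(C\cup y)-\epsilon(C\cup x)\big].
\end{equation}
By Eq.~(\ref{db}), the left side depends only on the part of $\xi$ inside the ten-site cell. M\"obius inversion then gives two facts.

(i) If $C$ has a point outside the cell of the hop, then $\epsilon(C\cup y)=\epsilon(C\cup x)$.

(ii) The difference $\epsilon(C\cup y)-\epsilon(C\cup x)$ is unchanged when a lattice symmetry is applied to $C$, $x$ and $y$.

Call a set wide if it does not fit in a plaquette. We claim that $\epsilon$ takes a single value on all wide sets of a given size $k\ge2$.

Let $A$ be wide, say with two points at least two columns apart. Move a rightmost point one step to the right. The other points include one outside the cell of this hop, so $\epsilon$ is unchanged by (i). Repeating this takes the moving point as far away as we wish. Once it is far enough, (i) allows us to rearrange the other $k-1$ points, hop by hop, into a fixed reference set. The distant point can then be taken to any other distant position along a path that stays far from the reference set. None of these moves changes $\epsilon$, which proves the claim.

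Call this common value $v_k$. Single sites also share one value $v_1$, because the hop of an isolated atom and its reverse have equal barriers. Subtracting $v_k$ from $\epsilon(A)$ for every set of size $k$ changes $H$ by a function of the number of atoms only. Equation~(\ref{db}) is unaffected, so we may assume that $\epsilon$ vanishes on single sites and on wide sets.

Finally, let $\gamma$ be a lattice symmetry. By (ii), the quantity $\epsilon(\gamma A)-\epsilon(A)$ is unchanged by any hop, so it depends only on the size of $A$. It vanishes on wide sets, and hence everywhere. Only the four values $\epsilon_1,\dots,\epsilon_4$ remain, and Eq.~(\ref{db}) becomes Eq.~(\ref{sym}). This completes the proof.

Now suppose that $E_B$ does not depend on the front sites. The left side of Eq.~(\ref{sym}) is then independent of $f$, and the right side is independent of $r$. Thus {\em the models of the $3\times3$ cell that satisfy detailed balance are exactly}
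\begin{equation}
E_B=\Phi(b)-U(r,b),\qquad \Phi(b)=\Phi(b^*),
\label{cell}
\end{equation}
with $\Phi$ mirror symmetric. The function $\Phi$ has seven independent values: for no atom, one atom, three kinds of pair, three atoms and four atoms. The family therefore has eleven parameters. We show in Sec.~\ref{test} that it fits Cu, Ni and Pd worse than model III does. This is why the front sites are needed.

\subsection{Construction of the Models}

We start from the bond counting term $J(S_3-S_2-S_6)$ of MBFK and add the strain of the bonds at the bridge site. Lateral relaxation is known to make adatom interactions non-additive \cite{Rajesh}, and MBFK attribute $\Delta E_{opp}$ to the stiffness of the path. The following spring picture suggests a functional form. It serves as motivation only, and none of the results below depends on it. Let
\begin{eqnarray}
u=S_1+S_2,&\qquad&v=S_5+S_6,\nonumber\\
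p=S_1-S_2,&\qquad&q=S_5-S_6 .
\end{eqnarray}

At the bridge site the bonds to the neighbors are stretched. Represent each by a transverse spring of stiffness $\kappa$ and extension $d$, with energy $g=\kappa d^2/2$. If the atom is free to shift sideways by $z$, the strain energy is
\begin{equation}
\min_z\frac{\kappa}{2}\big[u(d-z)^2+v(d+z)^2\big]=g\,\frac{4uv}{u+v},
\end{equation}
which we take as zero when $u=v=0$. It vanishes when all neighbors lie on one side. Otherwise the two sides act as springs in series. This term is not a sum of pair and trio interactions.

Each neighbor is offset along the path by half of its transverse distance, so the net pull along the path is $\kappa d(p+q)/2$. If the top of the barrier is a parabola of curvature $-\kappa$, this pull raises it by $g(p+q)^2/4$. This is the familiar quadratic shift of a tilted barrier \cite{Marcus}.

The remaining terms are empirical. An atom at site 3 keeps a weak bond to the bridge position. A side with a single atom differs from an empty or a full side. The effect of site 3 also changes with the number of bridge neighbors. The EAM data indicate $g\approx J/6$, and the other coefficients are close to simple combinations of $g$ and the diagonal bond energy $K$. Fixing these ratios once for all metals gives model IV,
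\begin{equation}
E_B=E_0+JX+K\Lambda,
\label{four}
\end{equation}
where
\begin{eqnarray}
X&=&S_3-S_2-S_6+\frac16\Big[\frac{4uv}{u+v}+\frac{(p+q)^2}{4}\nonumber\\
&&\qquad\qquad+\frac{p^2+q^2}{2}-S_3\Big],\label{X}\\
\Lambda&=&S_0+S_4-p^2-q^2+S_3(2-u-v).
\end{eqnarray}

Model V has one more parameter:
\begin{equation}
E_B=E_0+JX+K\Lambda+L\Omega ,
\label{five}
\end{equation}
where $\Omega=G-Y$ and
\begin{equation}
G=\max(S_1S_5,S_2S_6),\qquad Y=(1-S_{1,5})S_{0,4}.
\end{equation}
Here $G=1$ when the atom must pass between two atoms that face each other. The term $Y$ equals 1 when the atom has a diagonal neighbor behind it and both flanks are open. The two effects share a coefficient for economy.

\subsection{Adding the Front Sites}
\label{front}

Equations~(\ref{four}) and (\ref{five}) give the barriers when the front sites are vacant. The next result decides when such a table can be completed.

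\noindent
{\bf Result 2.} {\em A mirror symmetric table $T(r,b)$ equals $E_B(r,b,0)$ for some ten-site function with detailed balance if and only if there is a constant $J$ such that}
\begin{equation}
T(0,b)-T(0,b^*)=J(S_1+S_5-S_2-S_6).
\label{cond}
\end{equation}
{\em In that case, for any $\epsilon_1,\dots,\epsilon_4$ with $\epsilon_2-\epsilon_1=J$, one such function is}
\begin{equation}
E_B(r,b,f)=T(r,b)+D(f,b^*),
\label{complete}
\end{equation}
{\em where}
\[
D(r,b)=T(r,b)+U(r,b)-T(0,b)-U(0,b).
\]

To prove this, note from Eq.~(\ref{U}) that
\begin{equation}
U(0,b^*)-U(0,b)=(\epsilon_2-\epsilon_1)(S_1+S_5-S_2-S_6).
\label{Udiff}
\end{equation}
Setting $r=f=0$ in Eq.~(\ref{sym}) shows that Eq.~(\ref{cond}) is necessary. Conversely, Eq.~(\ref{complete}) is mirror symmetric and reduces to $T$ at $f=0$, since $D(0,b^*)=0$. It also gives
\begin{eqnarray*}
E_B(r,b,f)+U(r,b)&=&T(0,b)+U(0,b)\\
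&&+D(r,b)+D(f,b^*).
\end{eqnarray*}
By Eqs.~(\ref{cond}) and (\ref{Udiff}), the sum $T(0,b)+U(0,b)$ is invariant under $b\to b^*$. The right side is thus invariant under reversal of the hop, which is Eq.~(\ref{sym}).

Models IV and V satisfy Eq.~(\ref{cond}). At $r=0$ we have $Y=0$, and $b\to b^*$ preserves $u$, $v$ and $G$ while changing the signs of $p$ and $q$. The only term that changes is $-J(S_2+S_6)$. {\em Both models, completed by Eq.~(\ref{complete}), therefore satisfy detailed balance exactly, for all values of their parameters.}

Model III fails the test. With only site 1 occupied, Eq.~(\ref{cond}) requires $J=\Delta E_{NN}$. With sites 1 and 5 occupied it requires $2J=2\Delta E_{NN}+\Delta E_{NNN}$. Unless $\Delta E_{NNN}=0$, no ten-site completion exists.

The completion leaves three of the $\epsilon_i$ free, and they do not affect the 128 tabulated barriers. They may be taken from equilibrium data. A choice that needs no further input is
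\begin{equation}
\epsilon_1=-J-K,\quad\epsilon_2=-K,\quad\epsilon_3=K,\quad\epsilon_4=0 .
\label{choice}
\end{equation}
It assigns the terms $K(S_0+S_4)$ and $-KS_3(S_1+S_5)$ of the barrier to diagonal bonds and bent trios.

\subsection{Testing the Quality of the Fit}
\label{test}

Every model and class considered here is a linear space of functions. Its smallest error is therefore given by an orthogonal projection. Let $\langle F,F'\rangle$ denote the sum over the 128 configurations of the product of $F$ and $F'$, after their means have been subtracted. Write $y_F=\langle F,E\rangle$. The intermediate values are collected in Table~\ref{products}.

\noindent
{\em Models IV and V.} Substituting $S_i=(1+\sigma_i)/2$ gives
\begin{eqnarray*}
144X&=&-32+14[1]-58[2]+60[3]+9[15]+9[26]\\
&&-15[12]+3[16]-2[125]-2[126]+2[1256],\\
4\Lambda&=&2[0]-[1]-[2]+2[12]-[13]-[23],\\
16G&=&7+3([1]+[2]+[15]+[26])\\
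&&-[12]-[16]-[125]-[126]-[1256],\\
16Y&=&(1-[1]+[15])(3+[0]-[04]).
\end{eqnarray*}
The first identity can be checked from the values of the bracket in Eq.~(\ref{X}) at $S_3=0$. These are $0$, $3/4$, $41/12$ and $4$ for zero, one, three and four bridge neighbors. For the pairs $\{1,2\}$, $\{1,6\}$ and $\{1,5\}$ they are $0$, $3$ and $4$.

By orthogonality, the Gram matrix of $(X,\Lambda,\Omega)$ is
\begin{equation}
\left(\begin{array}{ccc}
1895/27&56/9&-41/6\\
56/9&192&-52\\
-41/6&-52&60
\end{array}\right).
\end{equation}
The products with the data are
\begin{eqnarray*}
144y_X&=&28w_1-116w_2+60w_3+9(w_{15}+w_{26})\\
&&-30w_{12}+6w_{16}-4(w_{125}+w_{126})+2w_{1256},\\
y_\Lambda&=&w_0+w_{12}-(w_1+w_2+w_{13}+w_{23})/2,\\
y_\Omega&=&\textstyle\sum E\Omega-w_\emptyset/4 .
\end{eqnarray*}
Orthogonalizing in the order $X$, $\Lambda$, $\Omega$ gives
\begin{eqnarray*}
y'_\Lambda&=&y_\Lambda-(168/1895)\,y_X,\\
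y'_\Omega&=&y_\Omega+0.0973615\,y_X+0.268449\,y'_\Lambda ,
\end{eqnarray*}
and hence
\begin{eqnarray}
R_{IV}&=&R_0-\frac{27}{1895}\,y_X^2-\frac{(y'_\Lambda)^2}{191.448},\\
R_V&=&R_{IV}-\frac{(y'_\Omega)^2}{45.538}.
\end{eqnarray}
The optimal parameters are listed in Table~\ref{params}.

\noindent
{\em Model III.} We refit this model so that all comparisons use identical data. Its terms are $Z=S_3-S_2-S_6$, $N=S_0+S_4+S_1S_5$ and $O=S_{1,2}S_{5,6}$, with squared norms $96$, $88$ and $63/2$. Their products are $\langle Z,N\rangle=0$, $\langle Z,O\rangle=-24$ and $\langle N,O\rangle=14$. Also,
\begin{eqnarray*}
y_Z&=&w_3/2-w_2,\qquad y_N=w_0+w_1/2+w_{15}/4,\\
16y_O&=&6(w_1+w_2-w_{12})+w_{15}+w_{26}+2w_{16}\\
&&-2(w_{125}+w_{126})+w_{1256}.
\end{eqnarray*}
It follows that
\begin{equation}
R_{III}=R_0-\frac{y_Z^2}{96}-\frac{y_N^2}{88}-\frac{11}{256}\Big(y_O+\frac{y_Z}{4}-\frac{7y_N}{44}\Big)^2 .
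\end{equation}
The values agree with the published ones to within 6\%.

\noindent
{\em All pair and trio models.} Allow arbitrary pair and trio interactions of the hopping atom, of any range, at both the hollow and the bridge site. This is the framework of Refs.~\cite{Han,Li} without a cutoff. On the tabulated configurations the barrier is a polynomial of degree at most two in the $S_i$. The best such polynomial is mirror symmetric, has 17 coefficients, and has error
\begin{equation}
R_{trio}=R_1-{\sum}'P_A .
\end{equation}
The sum runs over the twelve two-site sets in Table~\ref{sums}.

\noindent
{\em Compact pair and trio models.} In practice the trios are truncated. We keep all pair interactions, all trios formed by the hopping atom and two bridge neighbors, and the bent trio of Eq.~(\ref{U}). This class has ten coefficients. It is spanned by the linear functions together with $[15]$, $[26]$, $[12]$, $[16]$ and
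\[
\chi=[01]+[03]+[13].
\]
Fitting $\chi$ lowers $R$ by $P_\chi=(w_{01}+w_{03}+w_{13})^2/192$, so
\begin{equation}
R_{comp}=R_1-P_{15}-P_{26}-P_{12}-P_{16}-P_\chi .
\end{equation}

\noindent
{\em All $3\times3$ models with detailed balance.} These are given by Eq.~(\ref{cell}), however they may be constructed. The functions $\Phi$ are spanned by $1$, $[1]+[2]$, $[15]+[26]$, $[12]$, $[16]$, $[125]+[126]$ and $[1256]$. Up to additive constants and factors, the four terms of $U$ are
\begin{eqnarray*}
&&[1]+[3],\qquad [0]+[2],\\
&&2[0]+3[1]+[2]+4[3]+[12]+\chi,\\
&&[0]+[1]+2[3]+\chi+[013].
\end{eqnarray*}
In each of these eleven functions the linear part $\sum_{i=0}^3c_i[i]$ obeys
\begin{equation}
c_0+c_1=c_2+c_3 .
\label{rule}
\end{equation}
The functions $[1]+[2]$, $[1]+[3]$ and $[0]+[2]$ span all linear parts of this kind. The class is therefore the orthogonal sum of that three-dimensional space and the eight directions $1$, $[15]+[26]$, $[12]$, $[16]$, $[125]+[126]$, $[1256]$, $\chi$ and $[013]$.

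The one linear direction excluded by Eq.~(\ref{rule}) is $([0]+[1]-[2])/2-[3]$. Its squared norm is 320, and its product with the data is $\delta=w_0+w_1-w_2-w_3$. Consequently,
\begin{eqnarray}
R_{cell}&=&R_1+\frac{\delta^2}{320}-\frac{(w_{15}+w_{26})^2}{256}-\frac{(w_{125}+w_{126})^2}{128}\nonumber\\
&&-P_{12}-P_{16}-P_{1256}-P_{013}-P_\chi .
\end{eqnarray}
The data violate Eq.~(\ref{rule}) by $\delta/128$, in units of $0.01$ eV. This is between $0.018$ and $0.049$ eV, and it has the same sign for all five metals.

Inserting Table~\ref{sums} into these formulae gives Table~\ref{errors}, from which the main result is read off.

\noindent
{\bf Result 3.} {\em For the EAM barriers of Ref.~\cite{MBFK} the following hold.}

(a) {\em On each of the five metals, model IV has less than half the squared error of model III, whether published or refitted. Model V improves on the refitted model III by factors of 2.3 (Cu), 4.3 (Ag), 2.5 (Au), 3.7 (Ni) and 6.5 (Pd).}

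(b) {\em On each of the five metals, model V is more accurate than every model of the $3\times3$ cell that satisfies detailed balance.}

(c) {\em Model V is more accurate than every pair and trio model on Ag, Ni and Pd. It is more accurate than every compact pair and trio model on Cu as well.}

\section{Discussion and Summary}

The root mean square errors of model V for Cu, Ag, Au, Ni and Pd are 24, 12, 34, 17 and 14 meV. Those of model III are 36, 26, 53, 33 and 36 meV. The form of the leading term accounts for much of the gain. Even with $K=0$, which leaves two parameters, model IV has $R=469$, $2786$ and $1368$ for Ag, Au and Pd, in each case below model III.

The parameters are easy to interpret. In model IV, $E_0$ is the barrier of an isolated atom, and the fitted values lie within $0.013$ eV of the EAM ones. The parameter $K$ is the change in that barrier caused by an atom at site 0. The parameter $J$ is the difference between the barriers with a single neighbor at site 1 and at site 2. Four barriers of configurations with at most two adatoms thus suffice to set the model, although a fit to more barriers is less sensitive to individual errors.

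Some data for Cu that were not fitted provide a consistency check on Eq.~(\ref{choice}). Model IV gives nearest neighbor and diagonal bond energies of $0.337$ and $0.049$ eV. The direct EAM values are $0.324$ and $0.051$ eV \cite{MBFK}. For a vacancy in a complete layer, Eq.~(\ref{complete}) gives the barrier $E_0-2J/3+3K+L$, with $L=0$ in model IV. This is $0.42$ eV in model IV and $0.40$ eV in model V, compared with the EAM value of $0.43$ eV \cite{Biham}. Apart from this case, we have not tested barriers with occupied front sites.

The results have several limitations. The terms of the models were selected with all five tables in view, so the errors are fitting errors, as they are in Ref.~\cite{MBFK}. Model IV contains seven fixed ratios beyond the bond counting term, and model V contains eight. If these are counted as parameters, the two models use 22 and 28 numbers for the 360 independent barriers. Model III uses 21, counting its one tied coefficient. The compact and unrestricted trio classes use 50 and 85.

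With their additional parameters, the unrestricted trio models remain more accurate than model V for Cu and Au, and the compact ones remain more accurate for Au. A ten-site lookup table or neural network can of course fit the data more closely still. Finally, a few strongly downhill hops receive negative barriers. For Cu with only sites 2 and 6 occupied, model IV gives $-0.016$ eV, compared with $-0.031$ eV in model III. Equation~(\ref{rate}) still satisfies detailed balance for such hops.

In summary, detailed balance restricts a ten-site hopping model to plaquette interactions. Within the $3\times3$ cell it also imposes the sum rule (\ref{rule}), which the EAM barriers violate. Adding the three front sites removes this constraint without requiring new parameters. The resulting three- and four-parameter models satisfy detailed balance exactly and have less than half the squared error of model III on each of the five metals.

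\onecolumn

\begin{table}
\caption{Sums over the 128 EAM barriers of Ref.~\protect\cite{MBFK}, with the barriers in units of $0.01$ eV. Rows labeled by a set $A$ give $w_A$.}
\label{sums}
\begin{tabular}{lcrrrrr}
$A$&$m_A$&Cu&Ag&Au&Ni&Pd\\ \hline
$\emptyset$&1&5159&5461&8057&6955&8016\\
0&2&295&35&$-155$&275&134\\
1&2&133&333&499&303&546\\
2&2&$-1679$&$-1217$&$-1529$&$-1969$&$-2060$\\
3&1&1519&1347&1627&1935&2116\\ \hline
15&1&147&233&133&279&216\\
26&1&207&317&409&299&348\\
04&1&19&9&161&11&20\\
12&2&$-73$&$-265$&$-607$&$-149$&$-354$\\
16&2&43&39&109&71&58\\
13&2&$-175$&$-57$&$-7$&$-129$&$-94$\\
23&2&$-83$&$-47$&77&$-85$&$-76$\\
03&2&$-69$&$-31$&47&$-61$&10\\
01&2&$-7$&15&67&$-9$&72\\
05&2&13&$-1$&55&7&36\\
02&2&$-39$&$-3$&23&$-21$&2\\
06&2&$-67$&$-11$&$-21$&$-37$&$-10$\\ \hline
125&2&$-55$&$-85$&$-1$&$-105$&$-80$\\
126&2&$-31$&$-91$&$-49$&$-109$&$-78$\\
013&2&$-31$&$-7$&33&$-37$&0\\
1256&1&19&17&29&15&44\\ \hline
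$\sum E\Omega$&&784&1266&2016&1288&1764\\
$Q$&&273407&274765&577233&473031&612196
\end{tabular}
\end{table}

\begin{table}
\caption{Intermediate quantities of Sec.~\protect\ref{test}, computed from Table~\protect\ref{sums}.}
\label{products}
\begin{tabular}{lrrrrr}
&Cu&Ag&Au&Ni&Pd\\ \hline
$R_0$&65475.1&41776.6&70082.6&95124.6&110194.0\\
$R_1$&1765.2&2707.7&8607.1&2679.1&3969.0\\
$144y_X$&295644&245188&312956&363972&397972\\
$y_\Lambda$&1124&264&$-282$&1066&622\\
$y_\Omega$&$-505.75$&$-99.25$&1.75&$-450.75$&$-240$\\
$y'_\Lambda$&941.99&113.05&$-474.67$&841.92&376.99\\
$y'_\Omega$&$-52.98$&96.87&85.92&21.35&130.28\\
$y_Z$&2438.5&1890.5&2342.5&2936.5&3118\\
$y_N$&398.25&259.75&127.75&496.25&461\\
$16y_O$&$-8207$&$-2717$&$-1649$&$-7939$&$-5920$\\
$\delta$&588&238&246&612&624
\end{tabular}
\end{table}

\begin{table}
\caption{Optimal parameters of models IV and V, in eV.}
\label{params}
\begin{tabular}{lccccccc}
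&\multicolumn{3}{c}{Model IV}&\multicolumn{4}{c}{Model V}\\
Metal&$E_0$&$J$&$K$&$E_0$&$J$&$K$&$L$\\ \hline
Cu&0.4671&0.2882&0.0492&0.4698&0.2873&0.0461&$-0.0116$\\
Ag&0.4804&0.2421&0.0059&0.4755&0.2436&0.0116&0.0213\\
Au&0.6988&0.3119&$-0.0248$&0.6943&0.3132&$-0.0197$&0.0189\\
Ni&0.6225&0.3562&0.0440&0.6214&0.3566&0.0452&0.0047\\
Pd&0.7134&0.3920&0.0197&0.7067&0.3941&0.0274&0.0286
\end{tabular}
\end{table}

\begin{table}
\caption{The squared error $R$, in units of $10^{-4}$ eV$^2$. For a class of models the entry is the exact minimum over the class, rounded to an integer.}
\label{errors}
\begin{tabular}{lcrrrrr}
Model or class&Parameters per metal&Cu&Ag&Au&Ni&Pd\\ \hline
Model III, as published&4&1590&850&3460&1410&1620\\
Model III, refitted&4&1685&843&3557&1417&1653\\
$3\times3$ cell with detailed balance&11&1840&309&1603&1532&1722\\
Compact pair and trio models&10&821&350&1160&741&647\\
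All pair and trio models&17&389&271&756&485&312\\ \hline
Model IV&3&783&402&1609&396&625\\
Model V&4&721&196&1447&386&252
\end{tabular}
\end{table}

\end{document}
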